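\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
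\newtheorem*{rems}{Remarks}

\title{On inner twists and the Euler system hypothesis\\ for Rankin--Selberg convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $f\in\mathcal{S}_k(\Gamma_1(N))$ be a newform of weight $k\geq 2$ without complex multiplication, and let $g\in\mathcal{S}_1(\Gamma_1(M))$ be a newform of weight one. Write $\eps_f,\eps_g$ for their characters, and fix a number field $L\subset\CC$ containing the coefficients of both. For a prime $\p$ of $L$ above $p$, let $\OO$ be the ring of integers of $L_\p$. The Galois representations $\rho_f,\rho_g$ of the two forms are realized on free $\OO$-modules $T_f,T_g$ of rank two. Put $T=T_f\otimes_\OO T_g$ and $G_\infty=\Gal(\overline{\Q}/\Q(\mu_{p^\infty}))$, and consider two conditions on $\p$:
\begin{itemize}[noitemsep,leftmargin=4em]
\item[(sE)] for some $\sigma\in G_\infty$, the $\OO$-module $T/(\sigma-1)T$ is free of rank one;
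\item[(wE)] for some $\sigma\in G_\infty$, the fixed space of $\sigma$ in $T\otimes_\OO L_\p$ is a line.
\end{itemize}
The first implies the second. It is part of the hypothesis under which Kings, Loeffler and Zerbes bound Selmer groups by means of Beilinson--Flach elements \cite[Hypothesis 11.1.2]{KLZ}. Loeffler showed that (wE) forces $\eps_f\eps_g\neq1$, and that (sE) holds for almost all $\p$ if $N$ is prime to $M$ \cite[Propositions 4.1.1, 4.4.1]{Loe}. Here and below, ``almost all'' means all but finitely many.

\begin{question}[{Loeffler \cite[Remark 4.4.2]{Loe}}]
If $\eps_f\eps_g\neq1$, does \textup{(sE)} hold for almost all $\p$?
\end{question}

Studnia \cite{Stu} (see also \cite[Chapter 6]{Thesis}) found that the answer is positive under broad conditions, but negative in general. The purpose of this article is to give simpler proofs of his four theorems on the Question, in their full generality. We keep his lettering.

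We regard Dirichlet characters as characters of $G_\Q$. An \emph{inner twist} of $f$ is a pair $(\gamma,\chi)$, with $\gamma\in G_\Q$ and $\chi$ a Dirichlet character, such that $\gamma(a_\ell(f))=\chi(\ell)a_\ell(f)$ for almost all primes $\ell$. Let $\mathcal{C}$ be the set of characters which occur in this way, and let $H$ be the abelian field with $G_H=\bigcap_{\chi\in\mathcal{C}}\ker\chi$. A \emph{self-twist} of $g$ is a character $\eta\neq1$ with $g\otimes\eta=g$. It is necessarily quadratic, and $g$ is then said to have real or complex multiplication by the corresponding field.

\begin{thmA}
Each of the following conditions implies \textup{(sE)} for almost all $\p$.
\begin{enumerate}[noitemsep,label=\textup{(\roman*)}]
\item The conductors of the characters in $\mathcal{C}$ are prime to $M$ (for instance, $\mathcal{C}=\{1\}$, or $N$ is prime to $M$).
\item All the characters in $\mathcal{C}$ are even.
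\item $-1\in\eps_g(G_H)$, and $g$ has no self-twist.
\item $-1\in\eps_g(G_H)$, $i\notin\eps_g(G_H)$, and no self-twist of $g$ is trivial on $G_H$.
\item $\eps_f^2=\eps_g^2=1$, and neither $\eps_g$ nor any self-twist of $g$ belongs to $\mathcal{C}$.
\end{enumerate}
\end{thmA}

\begin{thmC}
If $\eps_f\eps_g\neq1$, then \textup{(sE)} holds for infinitely many $\p$.
\end{thmC}

In the other direction, inner twists produce counter-examples.

\begin{thmD}
Assume either that $k$ is even and $\mathcal{C}$ contains an odd character, or that $k$ is odd and $\mathcal{C}$ contains two characters whose restrictions to $\ker\eps_f$ are non-trivial and distinct. Then there are a quadratic field $K$, with character $\eps$, and an infinite set $\mathcal{G}$ of weight one newforms such that:
\begin{itemize}[noitemsep,label=$-$]
\item each $g\in\mathcal{G}$ has the odd character $\eps\eps_f^{-1}$, and has real or complex multiplication by $K$;
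\item no element of $\mathcal{G}$ is a twist of another by a Dirichlet character;
\item for each $g\in\mathcal{G}$, condition \textup{(wE)} fails at infinitely many $\p$, so that the Question has a negative answer for $(f,g)$.
\end{itemize}
\end{thmD}

\begin{thmE}
There are newforms $f\in\mathcal{S}_2(\Gamma_0(63))$ and $g\in\mathcal{S}_1(\Gamma_1(1452))$, with coefficients in $\Q(\sqrt3)$ and $\Q(\sqrt{-3})$ respectively, for which \textup{(wE)} fails at every prime of $L=\Q(\mu_{12})$ above a prime $p\equiv5,7\pmod{12}$.
\end{thmE}

The proofs differ from those of \cite{Stu} in three ways.

First, the counter-examples use no theorem on the size of the Galois image. Studnia derives them from Papier's description of the image of each coset of $G_{H(\mu_{p^\infty})}$, and, for Theorem D, from the study of a pairing defined through Hilbert's Theorem 90. We only use that an inner twist lying in the decomposition group of $\p$ acts on all the traces of $\rho_f$, by continuity. In Theorem D, an element as in (wE) would have normalized trace $\pm2$, and the inner twist would change the sign of this rational number.

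Second, the forms in $\mathcal{G}$ come from one explicit character on the units of a quadratic order. This replaces the study of the kernel of the transfer map, the compactness argument on units, and the Grunwald--Wang theorem.

Third, the positive results do not use the classification of finite subgroups of $\mathrm{PGL}_2(\CC)$. One commutator identity replaces the Goursat argument for the joint image of $\rho_f$ and $\rho_g$, and a short lemma on traces replaces the case analysis behind Theorem A. Papier's result is not needed here either.

\begin{rems}
\leavevmode
\begin{enumerate}[noitemsep,label=(\roman*)]
\item Several ideas are borrowed. Pairing a unipotent matrix with complex conjugation goes back to \cite[Proposition 4.4.1]{Loe}. It was Studnia's idea to look for a substitute for complex conjugation in $\rho_g(G_H)$, to use split primes for Theorem C, and to take $g$ induced from the field of $\eps_f\eps_g$ for Theorem D. The levels in Theorem E are his, and the character $\chi^*$ of Section \ref{sect-D} is a direct formula for his pairing. Lemma \ref{reflection} adapts Burnside's proof that a non-linear irreducible character has a zero \cite[Theorem 3.15]{Isa}; see \cite{Nav} for related results on zeros in cosets.
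\item Theorem B of \cite{Stu} is an application to Selmer groups of elliptic curves, obtained by inserting a statement on Galois images into the proof of \cite[Theorem 11.7.4]{KLZ}. Proposition \ref{elliptic} reproves that statement. We do not revisit the passage to Selmer groups, nor the further criteria and examples in the body of \cite{Stu}.
\end{enumerate}
\end{rems}

\section{Galois representations and inner twists}
\label{sect-setup}

We collect here the standard facts on modular forms that we use. The representation $\rho_f$ is continuous, absolutely irreducible and unramified outside $pN$. Its trace at an arithmetic Frobenius at $\ell\nmid pN$ is $a_\ell(f)$, and its determinant is $\eps_f$ times the $(k-1)$-th power of the $p$-adic cyclotomic character \cite[\S2]{Rib77}. In particular, $\det\rho_f=\eps_f$ on $G_\infty$. The representation $\rho_g$ is an irreducible Artin representation of conductor $M$ and determinant $\eps_g$, and it sends the complex conjugation $c$ to a matrix with eigenvalues $1,-1$ \cite[\S4]{DS}. Conditions (sE) and (wE) are unaffected by a finite extension of scalars, so we enlarge $L$ whenever it is convenient.

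Let $(\gamma,\chi)$ be an inner twist. Then $\rho_f\otimes\chi$ is the representation of the conjugate newform $\gamma(f)$, which also has level $N$. As $p$ is arbitrary, $\chi$ is unramified outside $N$. Taking determinants gives
\begin{equation}\label{square}
\chi^2\eps_f=\gamma\circ\eps_f .
\end{equation}
Since $f$ has no complex multiplication, $\gamma(f)$ determines $\chi$; thus $\mathcal{C}$ is finite and $H$ is a number field. Finally, $(c,\eps_f^{-1})$ is always an inner twist, so $\eps_f$ is trivial on $G_H$.

The following big image theorem is used only in Section \ref{sect-A}.

\begin{prop}[{Momose \cite{Mom}, Ribet \cite{Rib85}; see \cite[Theorem 2.2.2]{Loe}}]\label{big}
For almost all $\p$, there are a field between $\Q_p$ and $L_\p$, with ring of integers $R$, and a basis of $T_f$ in which
\[\rho_f(G_H)=\{x\in\GL_2(R):\ \det x\in(\Z_p^\times)^{k-1}\}.\]
\end{prop}

Our weight one forms will be theta series. We identify finite order Hecke characters with Galois characters, sending uniformizers to arithmetic Frobenius elements.

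\begin{prop}[{Hecke; see \cite[\S7]{Ser77}}]\label{theta}
Let $K$ be a quadratic field with character $\eps$ and discriminant $D_K$, and let $\psi$ be a finite order Hecke character of $K$ of conductor $\mathfrak{m}$. Then $\Ind_K^\Q\psi$ has determinant $\eps\cdot\psi|_{\A_\Q^\times}$, and its trace vanishes outside $G_K$. If this determinant is odd and $\psi$ differs from its $\Gal(K/\Q)$-conjugate, then $\Ind_K^\Q\psi=\rho_g$ for a weight one newform $g$ of level $|D_K|\,\mathrm{N}\mathfrak{m}$, and $g\otimes\eps=g$.
\end{prop}

\section{Constructing special elements: proof of Theorems A and C}
\label{sect-A}

\begin{nota}
Let $H_g$ be the compositum of $H$ and the field cut out by $\rho_g$, and let $d=[H_g:\Q]$. We assume that $L$ contains $\mu_d$. We call $\p$ \emph{good} if Proposition \ref{big} applies to it, $p\nmid 6d$, and $p$ is unramified in $H_g$. Almost all primes are good. For such a prime, we fix $R$ and a basis of $T_f$ as in Proposition \ref{big}.
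\end{nota}

\begin{lem}\label{independent}
If $\p$ is good, then $G_\infty$ surjects onto $\Gal(H_g/\Q)$, and $\rho_f(G_\infty\cap G_{H_g})$ contains $\SL_2(R)$.
\end{lem}

\begin{proof}
The prime $p$ is totally ramified in $\Q(\mu_{p^\infty})$ and unramified in $H_g$, which gives the first claim. For $x\in R$, one has
\[\begin{pmatrix}1&x\\0&1\end{pmatrix}=(aba^{-1}b^{-1})^d,\qquad a=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\quad b=\begin{pmatrix}1&x/(3d)\\0&1\end{pmatrix}.\]
The matrices $a,b$ lie in the image of $\rho_f$, and the $d$-th power of a commutator of $G_\Q$ lies in $G_\infty\cap G_{H_g}$. So $\rho_f(G_\infty\cap G_{H_g})$ contains the upper elementary matrices, and by symmetry the lower ones. These generate $\SL_2(R)$, because $R$ is local.
\end{proof}

\begin{prop}\label{special}
Let $\p$ be good, and let $s\in G_\Q$ be such that $(\eps_f\eps_g)(s)\neq1$ and $\rho_g(s)$ has distinct eigenvalues $u,v$. If $u\in R$ and $\rho_f(s)\in\GL_2(R)$, then \textup{(sE)} holds.
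\end{prop}

\begin{proof}
Choose $\sigma\in G_\infty\cap sG_{H_g}$ by Lemma \ref{independent}. Then $\rho_f(\sigma)$ lies in $\GL_2(R)$ and has determinant $\delta=\eps_f(s)$. By the same lemma, we may multiply $\sigma$ by an element of $G_\infty\cap G_{H_g}$ so that
\[\rho_f(\sigma)=A:=\begin{pmatrix}u^{-1}&1\\0&u\delta\end{pmatrix},\qquad \rho_g(\sigma)=\rho_g(s).\]
Both $v/u$ and $uv\delta$ are non-trivial $d$-th roots of unity, so neither is $1$ modulo $\p$. Hence $\rho_g(s)$ is diagonalizable over $\OO$, the element $\sigma$ acts on $T$ as $uA\oplus vA$, and $vA-1$ is invertible. The image of $uA-1$ is spanned by the primitive vector $(u,u^2\delta-1)$, so its cokernel is free of rank one.
\end{proof}

\begin{proof}[Proof of Theorem C]
A group is never the union of two proper subgroups, so there is $s\notin\ker(\eps_f\eps_g)$ with $\rho_g(s)$ non-scalar. If $\p$ is good and $p$ splits completely in $L$, then $R=\OO=\Z_p$, and Proposition \ref{special} applies to $s$.
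\end{proof}

Let us call \emph{reflection} a $2\times2$ matrix with eigenvalues $1$ and $-1$.

\begin{lem}\label{reflection}
Every finite irreducible subgroup $\Gamma$ of $\GL_2(\CC)$ with $\det\Gamma=\{\pm1\}$ contains a reflection.
\end{lem}

\begin{proof}
Let $\Gamma_1=\Gamma\cap\SL_2(\CC)$ and $X=\Gamma\setminus\Gamma_1$. Suppose that no element of $X$ has trace zero. By the orthogonality relations, the sum of $|\Tr x|^2$ over $\Gamma$ equals $|\Gamma|$, while the sum over $\Gamma_1$ is at least $|\Gamma_1|$. So the mean of $|\Tr x|^2$ over $X$ is at most $1$.

An integer $n$ prime to $|\Gamma|$ is odd, so $x\mapsto x^n$ permutes $X$. The positive algebraic integer $\prod_{x\in X}|\Tr x|^2$ is therefore fixed by $G_\Q$, and is thus at least $1$. The inequality of arithmetic and geometric means now forces $|\Tr x|=1$ for all $x\in X$.

An element $x\in X$ has eigenvalues of the form $u,-\bar u$, so $t=\Tr x$ is purely imaginary and $t^2=-1$. But then $x^3\in X$ has trace $t^3+3t=2t$, a contradiction.
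\end{proof}

\begin{proof}[Proof of Theorem A]
It is enough to find $s\in G_H$ such that $\rho_g(s)$ is a reflection. Indeed, one then has $(\eps_f\eps_g)(s)=-1$, and Proposition \ref{special} applies with $u=1$ at every good prime.

In case (i), no prime ramifies both in $H$ and in the field cut out by $\rho_g$. These fields therefore meet in $\Q$, and $\rho_g(G_H)=\rho_g(G_\Q)$ contains $\rho_g(c)$. In case (ii), take $s=c$.

In cases (iii) and (iv), let $G_0=G_H\cap\ker\eps_g^2$, so that $\det\rho_g(G_0)=\{\pm1\}$. By Lemma \ref{reflection}, it suffices to see that $\rho_g(G_0)$ is irreducible. If it is not, the trace zero matrices commuting with it form a non-zero space. The finite abelian group $G_\Q/G_0$ acts on this space by conjugation, so there are a non-scalar matrix $J$ and a character $\eta$ of $G_\Q/G_0$ with $\rho_gJ=\eta J\rho_g$. By Schur's lemma, $J$ is invertible and $\eta\neq1$, so $\eta$ is a self-twist of $g$. This contradicts (iii). Under (iv), the index $[G_H:G_0]$ is odd, so the quadratic character $\eta$ is trivial on $G_H$, which is again a contradiction.

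In case (v), the elements of $\mathcal{C}$ take values in $\{\pm1\}$ by \eqref{square}. Composing inner twists then shows that $\mathcal{C}$ is a group, so it contains every character which is trivial on $G_H$. Hence (iv) holds.
\end{proof}

For elliptic curves, the set of primes can be made explicit. The next statement supplies the three conditions on the Galois image used for \cite[Theorem B]{Stu}; nothing else in this article depends on it.

\begin{prop}\label{elliptic}
Suppose that $f$ comes from an elliptic curve over $\Q$, that $p\nmid6M$, and that $\rho_f(G_\Q)=\GL_2(\Z_p)$. Then \textup{(sE)} holds, and some element of $G_\infty$ acts on $T$ as $-1$. Moreover, $T/\p T$ is irreducible under $G_\infty$, unless the projective image of $\rho_g$ is dihedral of order $2p^n$ for some $n$.
\end{prop}

\begin{proof}
The normal subgroup $\rho_f(\ker\rho_g)$ of $\GL_2(\Z_p)$ has surjective determinant, since $\ker\rho_g$ contains the inertia at $p$. Its reduction is thus non-central, so it contains the perfect group $\SL_2(\F_p)$. Taking commutators, the closed subgroup $\rho_f(G_\infty\cap\ker\rho_g)$ of $\SL_2(\Z_p)$ surjects onto $\SL_2(\F_p)$. For $p\geq5$, such a subgroup is all of $\SL_2(\Z_p)$ \cite[IV, \S3.4, Lemma 3]{Ser68}. As in Lemma \ref{independent}, $G_\infty$ surjects onto $\Gamma=\rho_g(G_\Q)$, so its image under $(\rho_f,\rho_g)$ is $\SL_2(\Z_p)\times\Gamma$. The elements $\left(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),\rho_g(c)\right)$ and $(-1,1)$ give the first two claims.

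Since $\SL_2(\Z_p)$ spans the matrix algebra, every $G_\infty$-submodule of $T/\p T$ has the form $(T_f/\p T_f)\otimes W$, with $W$ stable under $\Gamma$. If $W$ is a line, the derived group $\Gamma'\neq1$ is unipotent modulo $\p$, hence is a $p$-group. Having odd order and determinant $1$, it is diagonalizable and non-scalar, and $\Gamma$ permutes its two eigenlines transitively. In a suitable basis, $\Gamma$ thus consists of diagonal and antidiagonal matrices. The commutator of $\diag(a,b)\in\Gamma$ with an antidiagonal element is $\diag(a/b,b/a)$, so $a/b$ has $p$-power order. This is the excluded case.
\end{proof}

\section{The trace obstruction and dihedral families: proof of Theorem D}
\label{sect-D}

\begin{nota}
For $\sigma\in G_\Q$, choose a square root $\omega(\sigma)$ of $\eps_f(\sigma)$, depending only on the value $\eps_f(\sigma)$. Put
\[t(\sigma)=\Tr\rho_f(\sigma)/\omega(\sigma),\qquad b_\ell=a_\ell(f)/\omega(\mathrm{Frob}_\ell)\quad(\ell\nmid N).\]
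Let $L_f$ be the smallest Galois number field containing the coefficients of $f$ and the values of $\omega$. We assume that $L\supset L_f$.
\end{nota}

\begin{defi}
A \emph{sign twist} of $f$ is a pair $(\gamma,\eps)$, with $\gamma\in G_\Q$ and $\eps$ a Dirichlet character satisfying $\eps^2=1$, such that $\gamma(b_\ell)=\eps(\ell)b_\ell$ for almost all $\ell$.
\end{defi}

If $(\gamma,\eps)$ and $(\gamma',\eps')$ are sign twists, then so is $(\gamma\gamma',\eps\eps')$. Moreover, every inner twist $(\gamma,\chi)$ gives a sign twist $(\gamma,\chi^*)$, where
\[\chi^*(\sigma)=\chi(\sigma)\,\frac{\omega(\sigma)}{\gamma(\omega(\sigma))}.\]
Indeed, the fraction does not depend on the choice of square root, so $\chi^*$ is a character, and its square is trivial by \eqref{square}. Note that $\chi^*=\chi$ on $\ker\eps_f$.

All our counter-examples come from the next proposition. Its first conclusion is Loeffler's obstruction \cite[Proposition 4.1.1]{Loe}.

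\begin{prop}\label{obstruction}
Let $(\gamma,\eps)$ be a sign twist of $f$. Assume that $\eps_f\eps_g=\eps$, and that $\gamma$ preserves the prime $\mathfrak{q}$ of $L_f$ below $\p$. If the fixed space of $\sigma\in G_\infty$ in $T\otimes_\OO L_\p$ is a line, then $\eps(\sigma)=-1$, and
\[4+\eps_f(\sigma)\bigl(\Tr\rho_g(\sigma)\bigr)^2\]
is not the square of an element of $\Q_p^\times$.
\end{prop}

\begin{proof}
The automorphism $\gamma$ extends to a continuous $\Q_p$-automorphism of $(L_f)_{\mathfrak{q}}$. The function $t$ is continuous and $t(\mathrm{Frob}_\ell)=b_\ell$ for $\ell\nmid pN$. By Chebotarev's theorem, $t$ therefore takes its values in $(L_f)_{\mathfrak{q}}$ and satisfies $\gamma\circ t=\eps t$ on all of $G_\Q$.

Now $\sigma$ acts as $A\otimes B$, where $A=\omega(\sigma)^{-1}\rho_f(\sigma)$ has determinant $1$, and $B=\omega(\sigma)\rho_g(\sigma)$ has finite order and determinant $\eps(\sigma)$. Over $\overline{\Q}_p$, this is $uA\oplus vA$, where $u,v$ are the eigenvalues of $B$. Exactly one summand, say $uA$, has a non-zero fixed vector. So the eigenvalues of $A$ are $u^{-1}$ and $u$, and $uv\neq1$. It follows that $\eps(\sigma)=uv=-1$, and that
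\[t(\sigma)^2=(u+u^{-1})^2=4+(u+v)^2=4+\eps_f(\sigma)\bigl(\Tr\rho_g(\sigma)\bigr)^2.\]
Since $\gamma(t(\sigma))=-t(\sigma)$, the square roots $\pm t(\sigma)$ of this number are not in $\Q_p^\times$.
\end{proof}

It remains to find dihedral forms with a given character.

\begin{prop}\label{family}
Let $K$ be a quadratic field with character $\eps$, and let $\theta$ be a Dirichlet character such that $\eps\theta$ is odd. There are infinitely many weight one newforms $g$ of character $\eps\theta$, with $\rho_g$ induced from $G_K$, no two of which are twists of one another.
\end{prop}

\begin{proof}
Let $n\geq2$ be a multiple of the conductor of $\theta$. We first choose an order $\Lambda=\Z+m\OO_K$ with $n\mid m$. If $K$ is imaginary, take $m=n$, so that $\Lambda^\times=\{\pm1\}$. If $K$ is real, take $\Lambda=\Z[w]$, where $w>1$ is the cube of a totally positive unit congruent to $1$ modulo $n$. Then $w$ generates the group of totally positive units of $\Lambda$. Indeed, if $v=a+bw>1$ is such a unit, with $a,b\in\Z$, subtracting its conjugate gives $v-v^{-1}=b(w-w^{-1})$; so $b\geq1$ and $v\geq w$.

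Let $q$ be any of the infinitely many primes congruent to $1$ modulo $3mD_K$. It splits in $K$, and $\Z_q^\times$ has a character $\kappa$ of order $3$. Consider the open subgroup
\[U=K_\infty^+\times(\Lambda\otimes\hat\Z)^\times\subset\A_K^\times,\]
where $K_\infty^+$ is the identity component of $(K\otimes\R)^\times$. For $x\in U$, let $\bar x$ be the image of its finite part in $\Lambda/m\OO_K=\Z/m\Z$, and let $x_1,x_2\in\Z_q^\times$ be its components at the two places above $q$. Define
\[\psi_q(x)=\theta(\bar x)^{-1}\kappa(x_1/x_2).\]
This character is trivial on $U\cap K^\times$. For imaginary $K$, that group is $\{\pm1\}$ and $\theta$ is even. For real $K$, it is generated by $w$, which is a cube and is congruent to $1$ modulo $n$. So $\psi_q$ is a character of $K^\times U/K^\times$, an open subgroup of finite index in $\A_K^\times/K^\times$. Extend it in any way to the whole group. We obtain a finite order Hecke character, unramified outside $mq$.

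Since $\A_\Q^\times=\Q^\times\cdot(\R_{>0}\times\hat\Z^\times)$, the restriction of $\psi_q$ to $\A_\Q^\times$ can be read from the formula: it is the Hecke character attached to $\theta$. On the units at the first place above $q$, the character $\psi_q$ and its conjugate restrict to $\kappa$ and $\kappa^{-1}$, which are distinct. By Proposition \ref{theta}, $\Ind_K^\Q\psi_q$ comes from a weight one newform $g_q$ of character $\eps\theta$. Its projective representation is ramified at $q$ and unramified outside $mqD_K$. Twisting does not change the projective representation, so no two of the $g_q$ are twists of one another.
\end{proof}

\begin{proof}[Proof of Theorem D]
We claim that $f$ has a sign twist $(\gamma,\eps)$ with $\eps\neq1$ and $\eps(c)=(-1)^{k-1}$. Recall that $\eps_f(c)=(-1)^k$. If $k$ is even and $\chi\in\mathcal{C}$ is odd, then $\chi^*(c)=\chi(c)=-1$, and we take $\eps=\chi^*$. If $k$ is odd and $\chi_1,\chi_2$ are the two given characters, then $\chi_1^*$, $\chi_2^*$ and $\chi_1^*\chi_2^*$ are all non-trivial, and at least one of them is even. This proves the claim.

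Let $K$ be the field of $\eps$. As $\eps\eps_f^{-1}$ is odd, Proposition \ref{family} with $\theta=\eps_f^{-1}$ gives a set $\mathcal{G}$ with the first two properties. Let $g\in\mathcal{G}$. Whenever $\eps(\sigma)=-1$, the trace of $\rho_g(\sigma)$ is zero, so the number in Proposition \ref{obstruction} is $4=2^2$. Hence (wE) fails at every $\p$ above a prime of $L_f$ preserved by $\gamma$. There are infinitely many such primes, by Chebotarev's theorem.
\end{proof}

\section{An explicit counter-example: proof of Theorem E}
\label{sect-E}

Let $\eps$ be the character of $\Q(\sqrt{-3})$. As in \cite{Stu}, we take for $f$ the newform 63.2.a.b of \cite{LMFDB}. It has weight $2$, trivial character, no complex multiplication and coefficient field $\Q(\sqrt3)$, and its Galois conjugate is $f\otimes\eps$. These are the only tabulated facts that we use.

\begin{prop}\label{sixtythree}
Let $g$ be any weight one newform with character $\eps$ and coefficients in $\Q(\sqrt{-3})$. Then \textup{(wE)} fails for $(f,g)$ at every prime above $p\equiv5,7\pmod{12}$.
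\end{prop}

\begin{proof}
Such a $p$ is inert in $L_f=\Q(\sqrt3)$, so Proposition \ref{obstruction} applies to $(\gamma,\eps)$, for any $\gamma$ with $\gamma(\sqrt3)=-\sqrt3$. If $\eps(\sigma)=-1$, then $\rho_g(\sigma)$ has eigenvalues of the form $u,-\bar u$. Its trace is thus a purely imaginary integer of $\Q(\sqrt{-3})$ of absolute value at most $2$, that is, $0$ or $\pm\sqrt{-3}$. So $4+(\Tr\rho_g(\sigma))^2$ is $4$ or $1$, a non-zero square in either case.
\end{proof}

\begin{proof}[Proof of Theorem E]
We construct such a $g$ in level $1452$. The field $K=\Q(\sqrt{-11})$ has class number one and units $\pm1$; the prime $2$ is inert in it, and $\alpha=(1+\sqrt{-11})/2$ has norm $3$. For $\mathfrak{m}=(2\alpha\sqrt{-11})$, one has
\[(\OO_K/\mathfrak{m})^\times=\F_4^\times\times\F_3^\times\times\F_{11}^\times.\]
Let $\varphi$ be the product of a cubic character of the first factor and the quadratic characters of the other two. Then $\varphi(-1)=1$, so $\psi(x\OO_K)=\varphi(x)$ defines a ray class character of conductor $\mathfrak{m}$ with values in $\mu_6$. It differs from its conjugate, because $\mathfrak{m}$ does. The determinant of $\Ind_K^\Q\psi$ sends a positive integer $a$ prime to $66$ to $\left(\frac{a}{11}\right)\varphi(a)=\left(\frac{a}{3}\right)$, so it is $\eps$. Proposition \ref{theta} gives a newform $g$ of character $\eps$ and level $11\cdot132=1452$, with coefficients in $\Q(\sqrt{-3})$, and Proposition \ref{sixtythree} applies to it.
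\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

\bibitem{Isa} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{KLZ} G. Kings, D. Loeffler and S. L. Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017), 1--122; with corrigendum, arXiv:1503.02888.

\bibitem{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular forms database}, \url{https://www.lmfdb.org}.

\bibitem{Loe} D. Loeffler, \emph{Images of adelic Galois representations for modular forms}, Glasg. Math. J. \textbf{59} (2017), 11--25; arXiv:1411.1789.

\bibitem{Mom} F. Momose, \emph{On the $\ell$-adic representations attached to modular forms}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 89--109.

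\bibitem{Nav} G. Navarro, \emph{Irreducible restriction and zeros of characters}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1643--1645.

\bibitem{Rib77} K. A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Modular functions of one variable V, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem{Rib85} K. A. Ribet, \emph{On $\ell$-adic representations attached to modular forms II}, Glasgow Math. J. \textbf{27} (1985), 185--194.

\bibitem{Ser68} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Ser77} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{Stu} E. Studnia, \emph{On obstructions to the Euler system method for Rankin--Selberg convolutions}, arXiv:2401.17769.

\bibitem{Thesis} E. Studnia, \emph{$L$-functions and rational points for Galois twists of modular curves}, thesis, arXiv:2501.01315.

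\end{thebibliography}

\end{document}
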